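\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bK{\mathbb{K}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}

\begin{document}

\title[Parabolic equations on conic domains]
{A maximum principle proof of weighted Sobolev regularity for parabolic equations on conic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim, Lee and Seo solved the Dirichlet problem for $u_t=a^{ij}(t)u_{x^ix^j}+f$ on a cone in Sobolev spaces of every order, weighted by powers of the distances to the vertex and to the boundary. We give a short proof of their theorem, with the same ranges of powers and the same dependence of constants. It uses two explicit barriers, duality and Schur's test. No Green's function is needed.
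\end{abstract}

\maketitle

\section{Introduction}

Weights allow a Sobolev theory to accommodate solutions whose derivatives blow up at the boundary. Powers of the distance to the boundary serve this purpose on half spaces and $C^1$ domains \cite{Kr99,KK}, and powers of the distance to the vertex do so on cones \cite{KN}.

This article concerns a result which combines the two weights. Let $\cD$ be a cone with a $C^2$ cross section, put $\rho(x):=d(x,\partial\cD)$, and consider
\begin{equation}\label{eq}
u_t=\cL u+f:=\sum_{i,j=1}^d a^{ij}(t)u_{x^ix^j}+f\quad\text{in }(0,T]\times\cD\quad;\quad u(0,\cdot)=0
\end{equation}
with zero boundary values and measurable coefficients. Kim, Lee and Seo \cite{KLS} proved unique solvability with the estimate
$$
\sum_{k=0}^{n+2}\int_0^T\!\!\int_{\cD}|\rho^{k-1}D^ku|^p|x|^{\theta-\Theta}\rho^{\Theta-d}dxdt
\le N\sum_{k=0}^{n}\int_0^T\!\!\int_{\cD}|\rho^{k+1}D^kf|^p|x|^{\theta-\Theta}\rho^{\Theta-d}dxdt
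$$
whenever
\begin{equation}\label{range}
d-1<\Theta<d-1+p,\qquad p(1-\lambda^+_{c,\cL})<\theta<p(d-1+\lambda^-_{c,\cL}).
\end{equation}
The numbers $\lambda^\pm_{c,\cL}$ are the critical exponents of Kozlov and Nazarov \cite{KN}.

The proof in \cite{KLS} starts from a refined Green's function estimate, established in the separate paper \cite{Green}. The kernel is then integrated against the weights, which requires flattening the cone. Existence and uniqueness also rely on the weighted theory of \cite{KN}. For $\cL=\Delta$, Cioica-Licht, Lorist and Werner \cite{CLW} later obtained a bounded $H^\infty$-calculus with mixed weights, again from \cite{Green}. Seo \cite{Seo1,Seo2} developed a kernel-free method based on superharmonic functions and Hardy's inequality. For time dependent coefficients, the general theorem of \cite{Seo1} asks for a function which is superharmonic for every operator with the given ellipticity constants, so it does not involve the exponents of an individual operator.

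We prove the full theorem of \cite{KLS} directly from the definition of $\lambda^\pm_{c,\cL}$. Let $S$ be the solution operator $f\mapsto u$. The steps are as follows.
\begin{itemize}
\item[-] We show that $S(|x|^{\mu-2})\le N|x|^\mu$ for $2-d-\lambda^-_{c,\cL}<\mu<\lambda^+_{c,\cL}$. A source on a dyadic shell produces a solution which decays toward the vertex by the definition of $\lambda^+_{c,\cL}$, and toward infinity by duality and the definition of $\lambda^-_{c,\cL}$.
\item[-] For $0<\alpha<1$ the function $w=|x|^{\mu-\alpha}\rho^\alpha$ is a strict supersolution near $\partial\cD$. The maximum principle then improves the first step to $S(\rho^{-2}w)\le Nw$.
\item[-] Schur's test turns this bound and its adjoint into the weighted $L_p$ estimate of $u$. Interior estimates give the derivatives.
\end{itemize}
The only results on parabolic equations that we quote are the $L_2$ theory of weak solutions, their local boundedness, and the unweighted $L_p$ estimate on $\bR^d$.

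Several of the ideas have precedents. The use of the vertex decay for both $\cL$ and its time reversal comes from the kernel estimates of \cite{KN}. The H\"older inequality argument in \cite{KLS} is a Schur test for the kernel. Supersolutions are used as weights in \cite{Seo1,Seo2}, and Pinchover \cite{Pi} bounds elliptic Green operators in $L_p$ spaces whose weights are built from positive solutions of an operator and its adjoint. Both barriers are of a classical kind, and the reduction to the zero-th order estimate is Krylov's localization \cite{Kr99}, also used in \cite{KLS}. The simplification lies in the first two steps, which replace the kernel estimates and their integration.

Section \ref{sec:main} states the theorem. Section \ref{sec:key} carries out the three steps above for $u$ itself, Section \ref{sec:der} treats the derivatives, and Section \ref{sec:proof} finishes the proof.

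\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $B_r(z)$ is the open ball, $B_r:=B_r(0)$, $\cD_r:=\cD\cap B_r$, and $Q_r(t):=(t-r^2,t]\times\cD_r$.
\item $U_T:=(0,T)\times U$. We write $U\Subset\cD$ if $U$ is open and $\overline U$ is a compact subset of $\cD$.
\item $D^ku$ is the collection of spatial derivatives of order $k$. Repeated indices are summed.
\item $W^k_p$ is the Sobolev space, $\mathring W^1_2(U)$ is the closure of $C_c^\infty(U)$ in $W^1_2(U)$, and $H^k_p:=(1-\Delta)^{-k/2}L_p(\bR^d)$.
\item Constants $N$ may change from line to line and never depend on $T$. We write $A\sim B$ for $N^{-1}A\le B\le NA$. Inequalities between measurable functions hold almost everywhere.
\end{itemize}

\section{The main result on conic domains}\label{sec:main}

Let $d\ge2$, and let $\cM\subset S^{d-1}$ be a nonempty open set of class $C^2$ whose closure omits some point $s_0\in S^{d-1}$. Put
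$$
\cD:=\{x\in\bR^d\setminus\{0\}: x/|x|\in\cM\}.
$$
Note that $\rho(x)\le|x|$. The coefficients $a^{ij}=a^{ji}$ are measurable on $\bR$, and for some $\nu_1,\nu_2>0$,
\begin{equation}\label{ell}
\nu_1|\xi|^2\le a^{ij}(t)\xi^i\xi^j\le\nu_2|\xi|^2,\qquad t\in\bR,\ \xi\in\bR^d.
\end{equation}
The time reversal of $\cL$ is $\hat\cL:=a^{ij}(-t)D_{ij}$.

For $p\in(1,\infty)$, $\theta,\Theta\in\bR$, $T\in(0,\infty)$ and $n\in\{0,1,\dots\}$, the space $K^n_{p,\theta,\Theta}(\cD)$ is defined by the norm
$$
\|f\|_{K^n_{p,\theta,\Theta}(\cD)}:=\sum_{|\gamma|\le n}\Big(\int_{\cD}|\rho^{|\gamma|}D^\gamma f|^p\,|x|^{\theta-\Theta}\rho^{\Theta-d}dx\Big)^{1/p},
$$
and $\bK^n_{p,\theta,\Theta}:=L_p((0,T);K^n_{p,\theta,\Theta}(\cD))$.

\begin{defn}\label{def:sol}
The space $\cK^{n+2}_{p,\theta,\Theta}$ consists of those $u\in\bK^{n+2}_{p,\theta-p,\Theta-p}$ for which there is $u_t\in\bK^n_{p,\theta+p,\Theta+p}$ with
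$$
(u(t),\varphi)=\int_0^t(u_t(s),\varphi)\,ds\qquad\text{for all }t\in(0,T],\ \varphi\in C_c^\infty(\cD).
$$
Its norm is $\|u\|_{\bK^{n+2}_{p,\theta-p,\Theta-p}}+\|u_t\|_{\bK^n_{p,\theta+p,\Theta+p}}$. Such a function is a solution of \eqref{eq} if $u_t=\cL u+f$.
\end{defn}

One weight suffices to express these norms. Set
$$
\omega(x):=|x|^{\theta-\Theta}\rho(x)^{\Theta-d-p},\qquad \|g\|_\omega^p:=\int_0^T\!\!\int_{\cD}|g|^p\omega\,dxdt.
$$
Then
\begin{equation}\label{norms}
\|u\|_{\bK^{n+2}_{p,\theta-p,\Theta-p}}\sim\sum_{k=0}^{n+2}\|\rho^kD^ku\|_\omega,\qquad
\|f\|_{\bK^{n}_{p,\theta+p,\Theta+p}}\sim\sum_{k=0}^{n}\|\rho^{k+2}D^kf\|_\omega.
\end{equation}

\begin{defn}[\cite{KN,KLS}]\label{def:lambda}
We call $\lambda\ge0$ \emph{admissible for $\cL$ with constant $K_0$} if
\begin{equation}\label{decay}
|u(t,x)|\le K_0\Big(\frac{|x|}{R}\Big)^\lambda\sup_{Q_{3R/4}(t_0)}|u|,\qquad (t,x)\in Q_{R/2}(t_0),
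\end{equation}
for all $R>0$, $t_0\in\bR$, and all weak solutions of $u_t=\cL u$ in $Q_R(t_0)$ which vanish on $\partial\cD$ and satisfy
$$
\sup_{t_0-r^2<t\le t_0}\|u(t)\|_{L_2(\cD_r)}+\|Du\|_{L_2(Q_r(t_0))}<\infty\qquad\text{for all }r<R.
$$
The suprema of the admissible numbers for $\cL$ and for $\hat\cL$ are $\lambda^+_{c,\cL}$ and $\lambda^-_{c,\cL}$, respectively. The supremum of the numbers which are admissible, with a common constant, for all operators satisfying \eqref{ell} is $\lambda_c(\nu_1,\nu_2)$.
\end{defn}

The number $0$ is always admissible. The solutions to which we apply \eqref{decay} vanish on $\partial\cD$ in the $\mathring W^1_2$ sense, and hence also continuously \cite[Ch.~III, \S10]{LSU}. Thus either reading of the boundary condition may be used.

The following is the main theorem of \cite{KLS}.

\begin{thm}\label{main}
Let $p\in(1,\infty)$ and $n\in\{0,1,\dots\}$, and assume \eqref{range}. For every $f\in\bK^n_{p,\theta+p,\Theta+p}$, equation \eqref{eq} has exactly one solution $u\in\cK^{n+2}_{p,\theta,\Theta}$, and
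\begin{equation}\label{mainest}
\|u\|_{\cK^{n+2}_{p,\theta,\Theta}}\le N\|f\|_{\bK^n_{p,\theta+p,\Theta+p}}
\end{equation}
with $N=N(\cM,d,p,n,\theta,\Theta,\cL)$. If in addition
\begin{equation}\label{unif}
p\big(1-\lambda_c(\nu_1,\nu_2)\big)<\theta<p\big(d-1+\lambda_c(\nu_1,\nu_2)\big),
\end{equation}
then one can take $N=N(\cM,d,p,n,\theta,\Theta,\nu_1,\nu_2)$.
\end{thm}

\section{Key estimate}\label{sec:key}

The goal of this section is Lemma \ref{key}. Since $\cL u=D_i(a^{ij}D_ju)$, we may use three standard facts about weak solutions; see \cite[Ch.~III]{LSU} and \cite[Ch.~VI]{Li}.

\smallskip
\noindent\textbf{(a) Solvability and duality.} Let $U\subset\cD$ be bounded and open, and let $f\in L_2(U_T)$. The problem $u_t=\cL u+f$, $u(0)=0$ has a unique weak solution
$$
S_Uf\in L_2((0,T);\mathring W^1_2(U))\cap C([0,T];L_2(U)).
$$
The adjoint of $S_U$ with respect to the inner product $\langle\cdot,\cdot\rangle$ of $L_2(U_T)$ is the solution operator $S_U^*:g\mapsto v$ of $-v_t=\cL v+g$, $v(T)=0$ in the same class.

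\smallskip
\noindent\textbf{(b) Comparison.} Let $u=S_Uf$. Suppose that $v\ge0$ lies in $L_2((0,T);W^1_2(U))\cap C([0,T];L_2(U))$ and that $g:=v_t-\cL v\in L_2(U_T)$. If $f\le g$ on the set $\{u>v\}$, then $u\le v$. Indeed, $(u-v)^+$ has zero initial and boundary values, and testing with it gives
$$
\tfrac12\|(u-v)^+(t)\|^2_{L_2(U)}\le\int_0^t\!\!\int_U(f-g)(u-v)^+\,dxds\le0.
$$
In particular $S_U$ and $S_U^*$ preserve positivity, and $S_Uf\le S_Vf$ in $U_T$ if $U\subset V$ and $f\ge0$.

\smallskip
\noindent\textbf{(c) Local boundedness.} If $u$ is as in Definition \ref{def:lambda}, then
$$
\sup_{Q_{3R/4}(t_0)}|u|\le N(d,\nu_1,\nu_2)\,R^{-d-2}\int_{Q_R(t_0)}|u|\,dxdt.
$$
This is Moser's estimate for the subsolution $|u|$, extended by zero outside $\cD$.

\smallskip
For the rest of the section, $\lambda^+$ is admissible for $\cL$ and $\lambda^-$ is admissible for $\hat\cL$, both with constant $K_0$. The constants $N$ depend only on $\cM,d,\nu_1,\nu_2,\lambda^\pm,K_0$ and the exponents in the statement at hand. They do not depend on $U$.

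\begin{lemma}\label{key}
Let $p\in(1,\infty)$, $d-1<\Theta<d-1+p$, and
\begin{equation}\label{range2}
p(1-\lambda^+)<\theta<p(d-1+\lambda^-).
\end{equation}
Then for every $U\Subset\cD$ and every bounded measurable $f$,
$$
\int_{U_T}|S_Uf|^p\omega\,dxdt\le N\int_{U_T}|\rho^2f|^p\omega\,dxdt.
$$
\end{lemma}

We derive it from two pointwise bounds. The first concerns the vertex.

\begin{lemma}\label{vertex}
If $2-d-\lambda^-<\mu<\lambda^+$ and $U\Subset\cD$, then $S_U(|x|^{\mu-2})\le N|x|^\mu$.
\end{lemma}

\begin{proof}
Choose $L$ with $U\subset V:=\cD_L$, and write $S=S_V$. For $R\in2^{\bZ}$ let $A_R:=\cD_{2R}\setminus\cD_R$ and $u_R:=S1_{A_R}$. We claim that
\begin{equation}\label{shell}
u_R(t,x)\le NR^2\min\Big\{\Big(\frac{|x|}{R}\Big)^{\lambda^+},\Big(\frac{|x|}{R}\Big)^{2-d-\lambda^-}\Big\},
\end{equation}
with $N$ independent of $L$ and $R$. This implies the lemma, because (b) and summation of two geometric series give
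$$
S_U(|x|^{\mu-2})\le N\sum_{R\in2^{\bZ}}R^{\mu-2}u_R
\le N|x|^\mu\sum_{R\in2^{\bZ}}\min\Big\{\Big(\frac{|x|}{R}\Big)^{\lambda^+-\mu},\Big(\frac{R}{|x|}\Big)^{\mu+d-2+\lambda^-}\Big\}\le N|x|^\mu.
$$
In proving \eqref{shell} we may assume $R<L$, since otherwise $u_R=0$.

{\bf 1}. \emph{The region $R/2\le|x|<4R$.} Put $m:=d\nu_2/\nu_1$ and
$$
b(x):=d(s_0,\cD)^{-m}-|x-s_0|^{-m}.
$$
Then $0\le b\le N$ in $\cD$, and by \eqref{ell},
$$
-\cL b\ge m\big((m+2)\nu_1-d\nu_2\big)|x-s_0|^{-m-2}=2m\nu_1|x-s_0|^{-m-2}\ge N^{-1}1_{\cD_1}.
$$
Comparison with $Nr^2b(x/r)$ yields
\begin{equation}\label{ball}
S1_{\cD_r}\le Nr^2\quad\text{in }V_T,\qquad r>0.
\end{equation}
Hence $0\le u_R\le NR^2$ everywhere, which gives \eqref{shell} in this region.

{\bf 2}. \emph{The region $|x|<R/2$.} Extend $u_R$ by zero to $t<0$. For each $t\le T$ it solves the homogeneous equation in $Q_R(t)$ and vanishes on $\partial\cD$. So \eqref{decay} and Step 1 give $u_R(t,x)\le NR^2(|x|/R)^{\lambda^+}$.

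{\bf 3}. \emph{The region $|x|\ge4R$.} Let $r\in2^{\bZ}$ with $4R\le r<L$. Take a bounded $\varphi\ge0$ which vanishes for $|x|<r$, and let $v:=S^*\varphi\ge0$, extended by zero to $t>T$. For $s\in(0,T)$, the function $v(-t,x)$ solves the homogeneous equation for $\hat\cL$ in $Q_r(-s)$. Since $A_R\subset\cD_{r/2}$, \eqref{decay} and (c) give
$$
v(s,y)\le N\Big(\frac Rr\Big)^{\lambda^-}r^{-d-2}\int_s^{s+r^2}\!\!\int_{\cD_r}v\,dxdt,\qquad y\in A_R.
$$
We integrate over $(s,y)\in(0,T)\times A_R$ and use duality twice:
$$
\langle\varphi,u_R\rangle=\langle v,1_{A_R}\rangle
\le N\Big(\frac Rr\Big)^{d+\lambda^-}\langle v,1_{\cD_r}\rangle
=N\Big(\frac Rr\Big)^{d+\lambda^-}\langle\varphi,S1_{\cD_r}\rangle.
$$
As $\varphi$ is arbitrary, \eqref{ball} shows that $u_R\le Nr^2(R/r)^{d+\lambda^-}$ for $|x|\ge r$. This is \eqref{shell} for $r\le|x|<2r$, and the claim is proved.
\end{proof}

The second bound adds the decay at the lateral boundary. Define
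$$
w_{\mu,\alpha}(x):=|x|^\mu\Big(\frac{\rho(x)}{|x|}\Big)^\alpha.
$$

\begin{lemma}\label{boundary}
Let $0<\alpha<1$ and $U\Subset\cD$.
\begin{enumerate}
\item[(i)] If $2-d-\lambda^-<\mu<\lambda^+$, then $S_U(\rho^{-2}w_{\mu,\alpha})\le Nw_{\mu,\alpha}$.
\item[(ii)] If $2-d-\lambda^+<\mu<\lambda^-$, then $S_U^*(\rho^{-2}w_{\mu,\alpha})\le Nw_{\mu,\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $t\mapsto T-t$ turns $S_U^*$ into the forward solution operator for a time translate of $\hat\cL$. Admissibility is invariant under time translation, so (ii) is (i) with $\lambda^+$ and $\lambda^-$ exchanged. We prove (i), writing $w=w_{\mu,\alpha}$ and $\Gamma_\delta:=\{x\in\cD:\rho(x)<\delta|x|\}$.

{\bf 1}. The distance function is $C^2$ near a $C^2$ portion of the boundary \cite[Lemma 14.16]{GT}, and $\rho$ is homogeneous of degree one. Hence for some $\delta=\delta(\cM)\in(0,1)$ we have $\rho\in C^2(\Gamma_\delta)$, with $|D\rho|=1$ and $|D^2\rho|\le N/|x|$ there. When $\cL$ is applied to $w=|x|^{\mu-\alpha}\rho^\alpha$, the leading term is
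$$
\alpha(\alpha-1)\rho^{-2}w\,a^{ij}D_i\rho D_j\rho,
$$
and all other terms are bounded by $Nw/(\rho|x|)$. After decreasing $\delta$, we obtain
\begin{equation}\label{super}
-\cL w\ge\Big(\alpha(1-\alpha)\nu_1-N\frac{\rho}{|x|}\Big)\rho^{-2}w\ge c\rho^{-2}w\quad\text{in }\Gamma_\delta,
\end{equation}
where $c:=\alpha(1-\alpha)\nu_1/2$.

Take a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,\delta/2]$ and to $0$ on $[3\delta/4,1]$, and set
$$
W:=\chi(\rho/|x|)\,w+\big(1-\chi(\rho/|x|)\big)|x|^\mu.
$$
Then $W\in C^2(\cD)$, $w\le W\le Nw$, and $W=w$ in $\Gamma_{\delta/2}$. Outside $\Gamma_{\delta/2}$, homogeneity gives $W\sim|x|^\mu$ and $|D^2W|+\rho^{-2}w\le N|x|^{\mu-2}$. Together with \eqref{super}, this yields
\begin{equation}\label{super2}
\rho^{-2}w-N|x|^{\mu-2}\le-c^{-1}\cL W\quad\text{in }\cD.
\end{equation}

{\bf 2}. Let $u:=S_U(\rho^{-2}w)$. By \eqref{super2}, (b) and Lemma \ref{vertex},
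$$
u\le c^{-1}W+NS_U(|x|^{\mu-2})\le N|x|^\mu.
$$
So there is a constant $N_1\ge c^{-1}$ such that $u\le N_1W$ outside $\Gamma_{\delta/2}$. The set $\{u>N_1W\}$ therefore lies over $\Gamma_{\delta/2}$, where $-\cL(N_1W)\ge\rho^{-2}w$ by \eqref{super}. A second use of (b) gives $u\le N_1W\le Nw$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
{\bf 1}. Put
$$
\mu:=1-\frac\theta p,\qquad\alpha:=1-\frac{\Theta-d+1}{p},\qquad\Phi:=w_{\mu,\alpha},\qquad\Psi:=w_{2-d-\mu,\,1-\alpha}.
$$
The hypotheses say exactly that $0<\alpha<1$ and $2-d-\lambda^-<\mu<\lambda^+$. The latter is equivalent to $2-d-\lambda^+<2-d-\mu<\lambda^-$. By Lemma \ref{boundary},
\begin{equation}\label{schur}
S_U(\rho^{-2}\Phi)\le N\Phi,\qquad S_U^*(\rho^{-2}\Psi)\le N\Psi.
\end{equation}
Moreover,
$$
\rho^{-2}\Phi^{1-p}\Psi=|x|^{-d-p\mu}\Big(\frac{\rho}{|x|}\Big)^{-1-p\alpha}=\omega.
$$

{\bf 2}. Let $h:=\rho^{-2}\Phi$ and $F:=|f|^ph^{1-p}$, both bounded on $U_T$. For $\tau>0$, Young's inequality gives $|f|\le\frac1p\tau^{1-p}F+\frac{p-1}p\tau h$. Applying the positive operator $S_U$ and minimizing over rational $\tau$, we get
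$$
|S_Uf|^p\le(S_Uh)^{p-1}S_UF\le N\Phi^{p-1}S_UF.
$$
Multiply by $\omega$, integrate, and use the second inequality in \eqref{schur}:
\[
\int_{U_T}|S_Uf|^p\omega\,dxdt\le N\langle S_UF,\rho^{-2}\Psi\rangle\le N\langle F,\Psi\rangle=N\int_{U_T}|\rho^2f|^p\omega\,dxdt.\qedhere
\]
\end{proof}

\section{Estimate of the derivatives}\label{sec:der}

Here we use Krylov's unweighted estimate on the whole space (\cite{Kr01}; see also \cite[Ch.~4]{Kr08}). If $v$, $Dv$, $D^2v$ and $v_t$ belong to $L_p((0,T)\times\bR^d)$ and $v(0)=0$, then
\begin{equation}\label{CZ}
\|D^2v\|_{L_p((0,T)\times\bR^d)}\le N(d,p,\nu_1,\nu_2)\,\|v_t-\cL v\|_{L_p((0,T)\times\bR^d)}.
\end{equation}

\begin{lemma}\label{reg}
Let $p\in(1,\infty)$, $\theta,\Theta\in\bR$, and $n\in\{0,1,\dots\}$. Suppose that $f\in\bK^n_{p,\theta+p,\Theta+p}$, $\|u\|_\omega<\infty$, and
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\cD}(u\varphi_t+u\cL\varphi+f\varphi)\,dxdt=0\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\cD).
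\end{equation}
Then a version of $u$ is a solution of \eqref{eq} in $\cK^{n+2}_{p,\theta,\Theta}$, and
$$
\|u\|_{\cK^{n+2}_{p,\theta,\Theta}}\le N(d,p,n,\theta,\Theta,\nu_1,\nu_2)\big(\|u\|_\omega+\|f\|_{\bK^n_{p,\theta+p,\Theta+p}}\big).
$$
\end{lemma}

\begin{proof}
{\bf 1}. We first prove that, if $\overline{B_{2r}(z)}\subset\cD$, then
\begin{equation}\label{local}
\sum_{k=0}^{n+2}\int_0^T\!\!\int_{B_r(z)}|r^kD^ku|^p\,dxdt\le N\int_0^T\!\!\int_{B_{2r}(z)}\Big(|u|^p+\sum_{k=0}^n|r^{k+2}D^kf|^p\Big)dxdt.
\end{equation}
Translation and parabolic scaling preserve \eqref{ell}, so we may take $z=0$ and $r=1$. Write $L_pX$ for $L_p((0,T);X)$, and let $r_m:=2-m/(n+2)$.

Suppose that $0\le m\le n+1$ and $u\in L_pW^m_p(B_{r_m})$, as is the case for $m=0$. Take $\zeta\in C_c^\infty(B_{r_m})$ with $\zeta=1$ on $B_{r_{m+1}}$. The function $v:=\zeta u$ has zero initial value, and
$$
v_t-\cL v=\zeta f+u\cL\zeta-2D_j(a^{ij}uD_i\zeta)\in L_pH^{m-1}_p.
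$$
Both $(1-\Delta)^{(m-1)/2}$ and mollification in $x$ commute with $\cL$. Apply \eqref{CZ} to the mollifications of $(1-\Delta)^{(m-1)/2}v$ and pass to the limit. This gives $v\in L_pH^{m+1}_p$ and
\begin{align*}
\|u\|_{L_pW^{m+1}_p(B_{r_{m+1}})}&\le N\big(\|v\|_{L_pH^{m-1}_p}+\|v_t-\cL v\|_{L_pH^{m-1}_p}\big)\\
&\le N\big(\|u\|_{L_pW^m_p(B_{r_m})}+\|f\|_{L_pW^n_p(B_2)}\big).
\end{align*}
Induction on $m$ proves \eqref{local}.

{\bf 2}. Take $r=\rho(z)/4$ in \eqref{local}, multiply by $\omega(z)\rho(z)^{-d}$, and integrate over $z\in\cD$. On $B_{2r}(z)$ we have $\rho\sim\rho(z)$ and $\omega\sim\omega(z)$. Also,
$$
|x-z|<\frac{\rho(x)}5\ \Longrightarrow\ |x-z|<\frac{\rho(z)}4,\qquad
|x-z|<\frac{\rho(z)}2\ \Longrightarrow\ |x-z|<\rho(x).
$$
So for fixed $x$, the points $z$ which contribute to either side form a set of measure $\sim\rho(x)^d$. Fubini's theorem gives
$$
\sum_{k=0}^{n+2}\|\rho^kD^ku\|_\omega\le N\|u\|_\omega+N\sum_{k=0}^n\|\rho^{k+2}D^kf\|_\omega.
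$$
By \eqref{norms}, the norm of $\cL u+f$ in $\bK^n_{p,\theta+p,\Theta+p}$ obeys the same bound. Finally, \eqref{weak} shows that $u(t)=\int_0^t(\cL u+f)\,ds$ for almost every $t$, and the right side is the required version.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

By \eqref{range}, there are numbers $\lambda^+$ and $\lambda^-$, admissible for $\cL$ and $\hat\cL$ respectively, which satisfy \eqref{range2}. Under \eqref{unif} we choose them admissible for all operators satisfying \eqref{ell} at once. Then $\lambda^\pm$ and $K_0$ depend only on $\cM,d,p,\theta,\nu_1,\nu_2$. Since $\cL$ enters the constants only through $\nu_1,\nu_2,\lambda^\pm,K_0$, this accounts for both assertions about $N$.

\medskip
\noindent\textbf{Existence and the estimate}. Let
$$
U_k:=\{x\in\cD_k:\rho(x)>1/k\},\qquad f_k:=f1_{\{|f|\le k\}},\qquad u_k:=S_{U_k}f_k,
$$
with $u_k$ extended by zero outside $U_k$. Lemma \ref{key} gives $\|u_k\|_\omega\le N\|\rho^2f\|_\omega$. Hence a subsequence converges weakly in $L_p(\omega\,dxdt)$ to a function $u$ with the same bound. For each test function $\varphi$, the pair $(u_k,f_k)$ satisfies \eqref{weak} once $k$ is large, and so $(u,f)$ satisfies it too. By Lemma \ref{reg}, $u$ is a solution in $\cK^{n+2}_{p,\theta,\Theta}$ and \eqref{mainest} holds.

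\medskip
\noindent\textbf{Uniqueness}. Let $u\in\cK^{n+2}_{p,\theta,\Theta}$ be a solution with $f=0$. Lemma \ref{reg} applies for every $n$. By Sobolev embedding and the identity $u(t)=\int_0^t\cL u\,ds$, the functions $u,Du,D^2u,u_t$ are bounded on $U_T$ for each $U\Subset\cD$.

Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Let $\eta_k$ be the product of $\zeta(x/k)$ and the mollification, at scale $1/k$, of the indicator of $\{x\in\cD:\rho(x)>2/k\}$. Then $\eta_k\in C_c^\infty(\cD)$, and on each compact subset of $\cD$ we have $\eta_k=1$ for large $k$. The derivatives of the first factor are supported where $\rho\le2k$, and those of the second where $\rho\le3/k$. Therefore $\rho|D\eta_k|+\rho^2|D^2\eta_k|\le N$ uniformly in $k$.

If $U\Subset\cD$ contains the support of $\eta_k$, the uniqueness in (a) shows that
$$
\eta_ku=S_Ug_k,\qquad g_k:=-2a^{ij}D_i\eta_kD_ju-u\cL\eta_k.
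$$
Here $g_k$ is bounded, $g_k\to0$ pointwise, and $|\rho^2g_k|\le N(|u|+\rho|Du|)$. By Fatou's lemma, Lemma \ref{key} and dominated convergence,
$$
\|u\|_\omega\le\liminf_{k\to\infty}\|\eta_ku\|_\omega\le N\lim_{k\to\infty}\|\rho^2g_k\|_\omega=0.
$$
Thus $u=0$. \qed

\end{document}
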